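\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}

\title{Distinct distances between two lines over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elekes conjectured that $n$ points on each of two lines, neither parallel nor orthogonal, span $n^{2-o(1)}$ distinct distances. Several neighboring conjectures were recently disproved using number fields of degree about $\log n$. We prove that Elekes's conjecture holds throughout this arithmetic range, and some way beyond it. If the squared distances lie in a number field of degree $d$ and have height at most $H$, then there are at least $n^2\exp(-O(\sqrt{d\log H}))$ of them, with an absolute implicit constant. We prove a similar bound for pairs of algebraic curves.

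In contrast, we show that the analogous conjecture for a line and a strip is false, even for very thin strips.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

In 1946, Erd\H{o}s \cite{Erd46} asked how few distinct distances a set of $n$ points in the plane can have. A square grid has $\Theta(n/\sqrt{\log n})$, and Guth and Katz \cite{GK15} showed that every set has $\Omega(n/\log n)$. When the points are confined to curves, one usually expects many more distances, and even the correct exponent is unknown.

The basic case is due to Purdy (see \cite[Section 5.5]{BMP05}). For finite $\cP_1, \cP_2 \subseteq \RR^2$, let
\[\Delta(\cP_1, \cP_2) = \{\abs{pq} \mid p \in \cP_1, \, q \in \cP_2\},\]
where $\abs{pq}$ is the Euclidean distance. Suppose that $\cP_1$ and $\cP_2$ are $n$-point subsets of lines $\ell_1$ and $\ell_2$. Two configurations have only $O(n)$ distances: the points $(j,0)$ and $(j,1)$ for $j \in [n]$, which lie on parallel lines, and the points $(\sqrt j, 0)$ and $(0, \sqrt j)$, which lie on orthogonal lines. For all other pairs of lines, the following bounds on $\abs{\Delta(\cP_1,\cP_2)}$ are known.
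\begin{itemize}
\item Elekes and R\'onyai \cite{ER00} showed that it is $\omega(n)$, and Elekes \cite{Ele99} that it is $\Omega(n^{5/4})$.
\item Sharir, Sheffer, and Solymosi \cite{SSS13} obtained $\Omega(n^{4/3})$. Pach and de Zeeuw \cite{PZ17} extended this to algebraic curves.
\item Solymosi and Zahl \cite{SZ24} obtained $\Omega(n^{3/2})$ with their proximity technique.
\end{itemize}
Das and Sheffer \cite{DS25} asked what happens when $\cP_2$ only lies in a strip of constant width around $\ell_2$. They proved the bound $\Omega(n^{22/15-\varepsilon})$, provided that both sets are \emph{$1$-spaced}, meaning that any two points of the same set are at least $1$ apart.

Taking integer points on the lines $y = 0$ and $y = x$ gives $O(n^2/\sqrt{\log n})$ distances. Elekes \cite{Ele99} conjectured that the true exponent for two lines is $2$.

Events in 2026 have put such conjectures in doubt. A construction found by OpenAI disproved Erd\H{o}s's unit distance conjecture (see \cite{ABG26}), and Bloom, Sawin, Schildkraut, and Zhelezov \cite{BSSZ26} disproved the sum-product conjecture over $\RR$. Then Pohoata \cite{Poh26} disproved the extension of Elekes's conjecture to general polynomials. He found arbitrarily large $A \subseteq \RR$ such that $x + y + (x-y)^2$ takes at most $\abs{A}^{2-c}$ values on $A \times A$. All three constructions use numbers of bounded height in number fields of degree $\Theta(\log n)$. The problem of two lines concerns another quadratic polynomial, $x^2 - 2xy\cos\theta + y^2$, so one might expect it to be the next to fall.

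\subsection{Our problem and main result}

We show that no construction of this kind can work for two lines, whatever the field and whatever the angle.

We first recall how the size of an algebraic number is measured (see \cite[Chapter 1]{BG06}). Let $K$ be a number field. By a \emph{place} $v$ of $K$, we mean either one of the $[K:\QQ]$ embeddings $K \to \CC$ or a nonzero prime ideal of its ring of integers. We set $\abs{\alpha}_v = \abs{v(\alpha)}$ in the first case, and $\abs{\alpha}_v = N(v)^{-\operatorname{ord}_v\alpha}$ in the second, where $N(v)$ is the norm. The \emph{product formula} says that $\prod_v \abs{\alpha}_v = 1$ for $\alpha \neq 0$. The \emph{height} of $\alpha$ is
\[H(\alpha) = \prod_v \max\{1, \abs{\alpha}_v\}^{1/[K:\QQ]},\]
which does not depend on $K$. For example, a reduced fraction $a/b$ has height $\max\{\abs{a}, \abs{b}\}$. An algebraic integer whose conjugates all have modulus at most $R \geq 1$ has height at most $R$.

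\begin{theorem} \label{thm:lines}
There is an absolute constant $C$ with the following property. Let $\ell_1$ and $\ell_2$ be lines that are neither parallel nor orthogonal, and let $\cP_1 \subseteq \ell_1$ and $\cP_2 \subseteq \ell_2$ have sizes $m$ and $n$. Suppose that the squared distances between $\cP_1$ and $\cP_2$ lie in a number field of degree $d$ and have height at most $H$, where $H \geq 3$. Then
\[\abs{\Delta(\cP_1, \cP_2)} \geq mn \exp\bigl(-C\sqrt{d\log H}\bigr).\]
\end{theorem}

So Elekes's conjecture holds whenever $d \log H = o(\log^2 n)$. The three constructions above all have $d\log H = O(\log n)$. Both excluded angles are true exceptions, since in the two configurations with $O(n)$ distances, the squared distances are integers of size $O(n^2)$.

For context, for integer points the divisor bound gives an estimate of the same shape, with a loss of $\exp(O(\log H/\log\log H))$. Theorem \ref{thm:lines} improves on this already for $d = 1$. Its main content, however, is in large degree, where the divisor bound is useless. There a single circle can contain exponentially many (in $d$) points of bounded height, and this is exactly why the unit distance conjecture fails.

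We stress that Theorem \ref{thm:lines} does not settle the conjecture for arbitrary real point sets, and we do not improve the exponent $3/2$ for those. For a line and a strip, we can decide whether the exponent is $2$. It is not.

\begin{theorem} \label{thm:strip}
For every $\varepsilon \in (0,1)$, there is $c > 0$ with the following property. Let $\ell_1$ and $\ell_2$ be lines that are neither parallel nor orthogonal. Then for infinitely many $n$, there are $1$-spaced sets $\cP_1$ and $\cP_2$ of size $n$ such that $\cP_1 \subseteq \ell_1$, every point of $\cP_2$ is within $n^{-1+\varepsilon}$ of $\ell_2$, and
\[\abs{\Delta(\cP_1, \cP_2)} \leq n^{2-c}.\]
Moreover, up to a common factor, the squared distances lie in a number field of degree $O(\log n)$ and have height bounded in terms of $\varepsilon$.
\end{theorem}

In particular, Theorem \ref{thm:lines} becomes false if the points may move very slightly off $\ell_2$.

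\subsection{A statement for curves}

We deduce Theorem \ref{thm:lines} from a result about algebraic curves. By an \emph{irreducible curve} of degree $e$, we mean an infinite set $\{(x,y) \in \RR^2 \mid g(x,y) = 0\}$, where $g \in \RR[x,y]$ is irreducible of degree $e$. (Such a $g$ is also irreducible over $\CC$.) We call the curve \emph{noncircular} if the top-degree part of $g$ is not divisible by $x^2 + y^2$. This includes all lines, all irreducible conics except circles, all graphs of polynomials, and generic curves of every degree.

\begin{theorem} \label{thm:curves}
Fix $e \in \NN$. Let $\gamma_1$ and $\gamma_2$ be distinct noncircular irreducible curves of degree at most $e$ that are not parallel lines, and let $\cP_1 \subseteq \gamma_1$ and $\cP_2 \subseteq \gamma_2$ have sizes $m$ and $n$. Suppose that the coordinates of all these points lie in a number field of degree $d$ and have height at most $H$, where $H \geq 3$. Then
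\[\abs{\Delta(\cP_1, \cP_2)} \geq mn \exp\bigl(-C\sqrt{d\log H}\bigr),\]
where $C$ depends only on $e$.
\end{theorem}

We make three comments on the hypotheses.
\begin{itemize}
\item Orthogonal lines are allowed here. For instance, any two sets $A$ and $B$ of perfect squares up to $N$ satisfy $\abs{A + B} \geq \abs{A}\abs{B}\exp(-O(\sqrt{\log N}))$.
\item For curves, it is not enough to control the squared distances. Pohoata's polynomial is the squared distance from $(x + \frac12, 0)$ to $(y, \sqrt{2y - 1/4})$. So after translating $A$, his construction lies on a line and a parabola.
\item Noncircularity cannot simply be dropped. Choose Gaussian primes $\pi_1, \ldots, \pi_s$ above the first $s$ primes that are $1$ modulo $4$. Let $\cP_1 \subseteq \CC$ consist of the $2^s$ subset products of the numbers $\pi_j/\overline{\pi_j}$, and let $\cP_2 = 2 \cdot \cP_1$. These rational points lie on concentric circles, have $\log H = O(s \log s)$, and span at most $3^s$ distances.
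\end{itemize}

\subsection{Overview}

From here through Section \ref{sec:count}, implicit constants depend only on $e$, and we write
\[h = d\log H,\]
so that $h \geq d$. We call an algebraic number \emph{tame} if its height is $H^{O(1)}$. By the standard height inequalities, tameness is preserved by a bounded number of field operations and square roots. If $K$ has degree $O(d)$ and $\alpha \in K$ is tame and nonzero, then the product formula gives
\begin{equation}
\sum_v \bigl\lvert \log \abs{\alpha}_v \bigr\rvert = 2[K:\QQ]\log H(\alpha) = O(h). \label{eqn:tame}
\end{equation}
In particular, $\abs{\alpha}_v = 1$ for all but $O(h)$ primes $v$.

By B\'ezout's theorem, a circle meets each of our curves in at most $2e$ points. So each distance comes from at most $2e\min\{m,n\}$ pairs, and
\begin{equation}
\abs{\Delta(\cP_1,\cP_2)} \geq \frac{mn}{2e\min\{m,n\}}. \label{eqn:trivial}
\end{equation}
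This proves both lower bounds when $\min\{m,n\} \leq \exp(O(\sqrt h))$. In particular, we may assume that $m$ and $n$ exceed any given constant.

\begin{proof}[Proof of Theorem \ref{thm:lines} from Theorem \ref{thm:curves}]
Choose coordinates so that the points of $\cP_1$ have the form $(a, 0)$ and those of $\cP_2$ have the form $(b\cos\theta, b\sin\theta)$. The squared distances are $D(a,b) = a^2 - 2cab + b^2$, where $c = \cos\theta \notin \{0, \pm 1\}$. Fix two distinct values $a_0$ and $a_0 + \sigma$ of $a$, and two distinct values $b_0$ and $b_0 + \tau$ of $b$. Let $K$ be the field in the theorem. Since $c \neq 0$ and
\[D(a,b) - D(a,b_0) - D(a_0,b) + D(a_0,b_0) = -2c(a - a_0)(b - b_0),\]
the number $c\sigma\tau$ and all the ratios $(a - a_0)/\sigma$ and $(b - b_0)/\tau$ are tame elements of $K$. Next,
\[D(a_0 + \sigma\alpha, b_0) = \sigma^2\alpha^2 + 2\sigma(a_0 - cb_0)\alpha + D(a_0,b_0).\]
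Interpolating at three of the values $\alpha = (a - a_0)/\sigma$ shows that $\sigma^2$ and $\sigma(a_0 - cb_0)$ are tame elements of $K$. By symmetry, so are $\tau^2$ and $\tau(b_0 - ca_0)$. Since $c^2 \neq 1$, we can solve for $a_0$ and $b_0$. Hence all coordinates are tame elements of $K(\sigma, \tau, \sin\theta)$. This field has degree at most $8d$, so Theorem \ref{thm:curves} with $e = 1$ gives the result.
\end{proof}

We make one more reduction. Call $(\cP_1, \cP_2)$ \emph{separated} if some closed disc contains $\cP_1$, while the concentric closed disc of four times the radius is disjoint from $\cP_2$. Given any two sets with more than $128$ points each, take a smallest closed disc containing at least a $(1/128)$-fraction of one of them, say of $\cP_1$. Let $\rho > 0$ be its radius. The concentric disc of radius $4\rho$ is covered by $64$ squares of side $\rho$, and each square lies in a disc of radius less than $\rho$. So this larger disc contains at most half of $\cP_2$. We can therefore pass to separated subsets while losing only a constant factor, and it remains to prove the following.

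\begin{lemma} \label{lem:cleaned}
Theorem \ref{thm:curves} holds when $(\cP_1, \cP_2)$ is separated and $m, n > e^2$.
\end{lemma}

Here is the idea. If there are few distances, then almost all of $\cP_1 \times \cP_2$ can be cut into large blocks of pairs with a common squared distance $\delta$. To each block we attach a nonzero product of four determinants, and divide it by a power of $\delta$. At large primes, we can arrange that this quotient is essentially integral. The small primes and the embeddings are too numerous for that. At each of these, we instead use the positivity of logarithmic energy to show that the quotient is not large \emph{on average over the blocks}. This works because the blocks fill almost all of a Cartesian product. Separation then gives a strict gain at one embedding, which contradicts the product formula.

The tools have many predecessors. Interpolation determinants were used to count points by Bombieri and Pila \cite{BP89} and Heath-Brown \cite{HB02}. For lines, our determinants are related to the products of differences in Gallagher's larger sieve \cite{Gal71}, and in the work of Cilleruelo and C\'ordoba \cite{CC92} on lattice points on circles. Summing logarithmic energies over places is standard in arithmetic equidistribution; see \cite{FRL06}. Factoring the squared distance and applying the product formula is central to OpenAI's recent upper bound for unit distances \cite{OAI26} (see also Solymosi \cite{Sol26}). The same factorization modulo primes is used in the sieve of Croot, Mao, Pohoata, Sheffer, and Yip \cite{CMPSY26}.

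In Section \ref{sec:ingredient}, we prove an inequality for a single block. In Section \ref{sec:count}, we use it to prove Lemma \ref{lem:cleaned}. In Section \ref{sec:strip}, we prove Theorem \ref{thm:strip} by adapting Pohoata's construction.

\section{The main ingredient: an inequality for blocks} \label{sec:ingredient}

We work in the setting of Lemma \ref{lem:cleaned}. Let $K \subseteq \CC$ be generated by $i$ and the coordinates of the points, so that $[K:\QQ] \leq 2d$. We use the coordinates $z = x + iy$ and $w = x - iy$, each of which is injective on $\RR^2$. For a pair $(p,q) \in \cP_1 \times \cP_2$, we write $z_1, w_1$ for the coordinates of $p$ and $z_2, w_2$ for those of $q$. Let $\cU = \{z_1, w_1, z_2, w_2\}$ be the set of these four functions. Then
\[\abs{pq}^2 = XY, \qquad \text{where } X = z_1 - z_2 \text{ and } Y = w_1 - w_2.\]
Since $\cP_1$ and $\cP_2$ are disjoint, $X$ and $Y$ are nonzero on every pair.

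Let $g_j(z,w)$ be the irreducible polynomial defining $\gamma_j$, let $e_j$ be its degree, and set $E = e_1e_2$. By B\'ezout's theorem, the only polynomials of degree at most $e_j$ that vanish on $e_j^2 + 1$ given points of $\cP_j$ are the scalar multiples of $g_j$. So by Cramer's rule, we may assume that its coefficients are tame elements of $K$. Since the curves are distinct, the resultant of $g_1$ and $g_2$ with respect to $w$ is a nonzero polynomial in $z$. Fix a nonzero coefficient $\beta_0$ of this resultant; it is tame.

Noncircularity says that the coefficients of $z^{e_j}$ and $w^{e_j}$ in $g_j$ are nonzero. We call these the \emph{extreme} coefficients. Consider any nonarchimedean absolute value in which the coefficients of $g_j$ have size at most $1$ and the extreme ones have size $1$. Then
\begin{equation}
g_j(z,w) = 0 \text{ and } \max\{\abs{z}, \abs{w}\} > 1 \quad \Longrightarrow \quad \abs{z} = \abs{w}, \label{eqn:poles}
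\end{equation}
since otherwise one extreme term would be larger than every other term.

Let $T \geq 2$ and $t \in \NN$ be parameters, to be chosen in Subsection \ref{subsec:final}. Implicit constants do not depend on them. We say a point is \emph{integral} at a prime $v$ if $\abs{z}_v, \abs{w}_v \leq 1$. Let $S$ be the set of the following places of $K$, which we call \emph{special}:
\begin{itemize}
\item all embeddings, and all primes of norm at most $T$;
\item all primes at which $\beta_0$, or some nonzero coefficient of $g_1$ or $g_2$, does not have size $1$;
\item all primes at which at least $n/T$ points of $\cP_2$ are not integral.
\end{itemize}
The other primes are \emph{ordinary}. At most $2d$ primes lie above each rational prime, and by \eqref{eqn:tame}, each point is integral at all but $O(h)$ primes. So the three items contribute $O(dT)$, $O(h)$, and $O(hT)$ places, and
\begin{equation}
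\abs{S} = O(hT). \label{eqn:S}
\end{equation}

We now group the pairs.
\begin{itemize}
\item A pair $(p,q)$ is \emph{clean} if at each ordinary prime, at least one of $p$ and $q$ is integral.
\item Two clean pairs are in the same \emph{class} if they have the same squared distance, and the same value of $\abs{X}_v$ at each ordinary prime $v$.
\item Let $r = 2Et$. A \emph{block} is a list of $r$ pairs $\xi_1, \ldots, \xi_r$ from one class with the following property. For each $u \in \cU$, there are monomials $\varphi_1, \ldots, \varphi_{2E}$ in the four coordinates, of degree less than $2E$, such that
\[\Theta_u = \det\bigl(u(\xi_l)^a \varphi_b(\xi_l)\bigr) \neq 0.\]
Here the rows are indexed by $l \in [r]$, and the columns by $(a,b)$ with $0 \leq a < t$ and $b \in [2E]$.
\end{itemize}

Finally, we give each pair a weight. For $u \in \cU$, let $\mu_u$ be the distribution of $u$ on a uniformly random pair. This is the uniform probability measure on $m$ or $n$ elements of $K$. Let $Z$ be the union of the four supports. By \eqref{eqn:tame}, we can choose a positive $\Lambda = O(h)$ such that $\log\abs{\alpha - \beta}_v \geq 2 - \Lambda$ for all places $v$ and all distinct $\alpha, \beta \in Z$. For $\alpha, \beta \in Z$, define
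\[k_v(\alpha, \beta) = \begin{cases} \log\abs{\alpha - \beta}_v & \text{if } \alpha \neq \beta, \\ -\Lambda & \text{if } \alpha = \beta. \end{cases}\]
We extend $k_v$ bilinearly to signed measures on $Z$, identifying each element with its unit mass. The \emph{weight} of a pair $\xi$ with squared distance $\delta$ is
\begin{equation}
W(\xi) = \sum_{v \in S} \left( \sum_{u \in \cU} \Bigl(k_v(u(\xi), \mu_u) - \tfrac12 k_v(\mu_u, \mu_u)\Bigr) - \log\abs{\delta}_v \right). \label{eqn:weight}
\end{equation}

The goal of this section is the following inequality.

\begin{lemma} \label{lem:block}
The average weight of the pairs in any block is at least $-O(h^2T/t)$.
\end{lemma}

Fix a block $\xi_1, \ldots, \xi_r$ with squared distance $\delta$, and let $\Theta = \prod_{u \in \cU}\Theta_u$. We will prove one estimate for each type of place:
\begin{enumerate}[(1)]
\item \label{item:special} If $v$ is special and $u \in \cU$, then
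\[\log\abs{\Theta_u}_v \leq t\sum_{l=1}^r \Bigl(k_v(u(\xi_l), \mu_u) - \tfrac12 k_v(\mu_u,\mu_u)\Bigr) + O(th).\]
\item \label{item:ordinary} If $v$ is ordinary, then $\log\abs{\Theta}_v \leq rt\log\abs{\delta}_v + O(t)\bigl\lvert\log\abs{\delta}_v\bigr\rvert$.
\end{enumerate}
These imply Lemma \ref{lem:block}. Indeed, $\Theta/\delta^{rt}$ is a nonzero element of $K$, and $\delta$ is tame. So the product formula and \eqref{eqn:tame} give
\[0 = \sum_v \log\abs{\Theta/\delta^{rt}}_v \leq t\sum_{l=1}^r W(\xi_l) + O(th\abs{S}) + O(th).\]
Now divide by $rt$ and use \eqref{eqn:S}.

\subsection{A preliminary observation}

We need a discrete form of the classical fact that logarithmic energy has a sign on measures of total mass zero. Write $\epsilon_0 = \exp(2 - \Lambda)$, so that distinct elements of $Z$ are at least $\epsilon_0$ apart at every place. Let $B(\zeta, \rho) \subseteq \CC$ be the closed disc with center $\zeta$ and radius $\rho$.

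\begin{claim} \label{claim:energy}
Let $\nu$ be a signed measure on $Z$ of total mass zero. Then $k_v(\nu,\nu) \leq 0$ for every place $v$. If $v$ is an embedding and we identify $Z$ with $v(Z)$, then moreover
\begin{equation}
k_v(\nu,\nu) \leq -\int_{\epsilon_0/2}^\infty \int_{\CC} \nu(B(\zeta,\rho))^2 \, d\zeta \, \frac{d\rho}{\pi\rho^3}, \label{eqn:discs}
\end{equation}
where $d\zeta$ is area measure.
\end{claim}

\begin{proof}
Adding a constant to a kernel does not change its value at $(\nu,\nu)$, and lowering its diagonal entries cannot increase this value.

If $v$ is a prime, then $k_v$ is obtained by lowering the diagonal of
\[\log\epsilon_0 + \int_{\epsilon_0}^\infty \bigl(1 - \mathbf 1[\abs{\alpha-\beta}_v \leq \rho]\bigr) \frac{d\rho}{\rho}.\]
For each $\rho$, the relation $\abs{\alpha - \beta}_v \leq \rho$ is an equivalence relation. So the value of the expression in parentheses at $(\nu,\nu)$ is $-\sum_F \nu(F)^2 \leq 0$, where $F$ runs over the equivalence classes.

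If $v$ is an embedding, let $\pi f(s)$ be the area of the intersection of two unit discs whose centers are $s$ apart. We have $f(s) = 0$ for $s \geq 2$ and $0 \leq 1 - f(s) \leq s$. Hence $\kappa = \int_0^2 (1 - f(s))\, ds/s$ is at most $2$. By a change of variables, the kernel
\[\log\epsilon_0 - \kappa + \int_{\epsilon_0/2}^\infty \bigl(1 - f(\abs{\alpha - \beta}/\rho)\bigr)\frac{d\rho}{\rho}\]
equals $\log\abs{\alpha - \beta}$ when $\abs{\alpha - \beta} \geq \epsilon_0$. On the diagonal it equals $\log\epsilon_0 - \kappa \geq -\Lambda$. Since $\pi\rho^2 f(\abs{\alpha-\beta}/\rho)$ is the area of the set of $\zeta$ with $\alpha, \beta \in B(\zeta,\rho)$, we obtain \eqref{eqn:discs}.
\end{proof}

\subsection{Special places}

In this subsection, we prove \ref{item:special}. Let $\alpha_1, \ldots, \alpha_t \in Z$ be distinct, and let $V$ be their Vandermonde determinant. Apply Claim \ref{claim:energy} to the uniform probability measure on these numbers minus $\mu_u$. This gives
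\[\frac{2\log\abs{V}_v - t\Lambda}{t^2} - \frac2t\sum_{j=1}^t k_v(\alpha_j, \mu_u) + k_v(\mu_u,\mu_u) \leq 0,\]
or equivalently
\begin{equation}
\log\abs{V}_v \leq t\sum_{j=1}^t\Bigl(k_v(\alpha_j,\mu_u) - \tfrac12k_v(\mu_u,\mu_u)\Bigr) + \frac{t\Lambda}{2}. \label{eqn:vandermonde}
\end{equation}
This also holds when the $\alpha_j$ are not distinct, as then $V = 0$.

Now take the Laplace expansion of $\Theta_u$ along its $2E$ groups of $t$ columns, with one group for each $\varphi_b$. There are at most $(2E)^r$ terms, one for each ordered partition of the rows into $2E$ parts of size $t$. Up to sign, each term is the product of the Vandermonde determinants of $u$ on the parts, times $r$ values of the monomials $\varphi_b$. These values are tame, so each has size at most $\exp(O(h))$ at $v$. Applying \eqref{eqn:vandermonde} to each part bounds every term by the same quantity. Since $r = O(t)$ and $\Lambda = O(h)$, the triangle inequality gives \ref{item:special}.

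\subsection{Ordinary places}

In this subsection, we prove \ref{item:ordinary}. Fix an ordinary prime $v$. By \eqref{eqn:poles}, a clean pair with squared distance $\delta$ satisfies one of the following.
\begin{enumerate}[(a)]
\item \label{item:integral} We have $\abs{\delta}_v \leq 1$, and both points are integral at $v$.
\item \label{item:polar} We have $\abs{\delta}_v > 1$, and exactly one point is not integral at $v$. Its two coordinates, as well as $X$ and $Y$, all have size $\abs{\delta}_v^{1/2}$.
\end{enumerate}

If $\abs{\delta}_v = 1$, then $\abs{\Theta}_v \leq 1$ by \ref{item:integral}. If $\abs{\delta}_v > 1$, then by \ref{item:polar}, the row of any $\xi_l$ has entries of size at most $\abs{\delta}_v^{t/2 + E}$ in two of the four determinants, and at most $\abs{\delta}_v^E$ in the other two. So $\abs{\Theta}_v \leq \abs{\delta}_v^{r(t + 4E)}$. This proves \ref{item:ordinary} in both cases.

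Suppose now that $\abs{\delta}_v < 1$. Here we need $\Theta$ to be divisible by a high power of $\delta$, and this is the reason for restricting a block to one class. Let $\cO = \{\alpha \in K \mid \abs{\alpha}_v \leq 1\}$, which is a local ring. We identify a polynomial with its vector of values on the block. Let $\cM_j \subseteq \cO^r$ be the $\cO$-module of polynomials in the four coordinates with degree at most $j$ and coefficients in $\cO$. The columns of each $\Theta_u$ lie in $\cM_M$, where $M = t + 2E$.

\begin{claim} \label{claim:generators}
There are polynomials $\psi_{j,b} \in \cO[z_1,w_1]$ of degree at most $j$, for $0 \leq j \leq M$ and $b \in [E]$, such that $\cM_M$ is generated by the $E(2M+1)$ elements
\[\psi_{M,b}, \qquad X^j\psi_{M-j,b}, \qquad Y^j\psi_{M-j,b} \qquad (j \in [M], \ b \in [E]).\]
\end{claim}

\begin{proof}
The extreme coefficients and $\beta_0$ are units at $v$. So the reductions of $g_1$ and $g_2$ modulo $v$ have degrees $e_1$ and $e_2$, and have no common factor. The quotient of a polynomial ring in three variables by their homogenizations therefore has Hilbert series $(1-s^{e_1})(1-s^{e_2})/(1-s)^3$, whose coefficients are all at most $E$. By Nakayama's lemma, we can choose $\psi_{j,1}, \ldots, \psi_{j,E}$ (some possibly zero) so that every $f \in \cO[z_1,w_1]$ of degree at most $j$ has the form
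\[f = \sum_{b=1}^E c_b\psi_{j,b} + a_1 g_1(z_1,w_1) + a_2 g_2(z_1,w_1),\]
where $c_b \in \cO$, and $a_1, a_2 \in \cO[z_1,w_1]$ have degrees at most $j - e_1$ and $j - e_2$.

On the block, we have $g_1(z_1,w_1) = 0$ and
\[g_2(z_1,w_1) = g_2(z_1,w_1) - g_2(z_1 - X, w_1 - Y) \in X\cM_{e_2-1} + Y\cM_{e_2-1}.\]
Writing polynomials in the variables $z_1$, $w_1$, $X$, and $Y$, we conclude that
\[\cM_j = \sum_{b=1}^E \cO\psi_{j,b} + X\cM_{j-1} + Y\cM_{j-1},\]
where $\cM_{-1} = 0$. Let $\cN \subseteq \cM_M$ be the span of the elements in the claim. Iterating this identity gives $\cM_M = \cN + XY\cM_{M-2} \subseteq \cN + \delta\cM_M$. Since $\abs{\delta}_v < 1$, Nakayama's lemma gives $\cM_M = \cN$.
\end{proof}

The values $\abs{X}_v$ and $\abs{Y}_v$ are constant on the block. Both are at most $1$, and their product is $\abs{\delta}_v$. Assign the sizes $1$, $\abs{X}_v^j$, and $\abs{Y}_v^j$ to the three kinds of generators in Claim \ref{claim:generators}; these bound their entries. Each of these sizes is at least $\abs{\delta}_v^M$, and the product of all of them is $\abs{\delta}_v^{EM(M+1)/2}$.

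By multilinearity, $\Theta_u$ is an $\cO$-linear combination of determinants formed from $r$ different generators. Each such determinant omits only $E(2M+1) - r = E(4E+1)$ generators. Therefore
\[\log\abs{\Theta_u}_v \leq \left(\frac{EM(M+1)}{2} - E(4E+1)M\right)\log\abs{\delta}_v \leq \frac{rt}{4}\log\abs{\delta}_v + O(t)\bigl\lvert\log\abs{\delta}_v\bigr\rvert.\]
Summing over the four choices of $u$ proves \ref{item:ordinary}, and hence Lemma \ref{lem:block}.

\section{The counting argument} \label{sec:count}

In this section, we prove Lemma \ref{lem:cleaned} by estimating how many pairs can be covered by disjoint blocks. Subsection \ref{subsec:upper} gives an upper bound, using Lemma \ref{lem:block}. Subsection \ref{subsec:lower} gives a lower bound in terms of the number of distances. We compare the two in Subsection \ref{subsec:final}.

\subsection{An upper bound} \label{subsec:upper}

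\begin{lemma} \label{lem:upper}
There is a constant $C_0 \geq 1$, depending only on $e$, such that if $m, n \geq t \geq C_0h^2T$, then any collection of disjoint blocks leaves $\Omega(mn/h)$ pairs uncovered.
\end{lemma}

\begin{proof}
We first compute the average weight $\overline W$ of all $mn$ pairs. In a uniformly random pair, the two points are independent. So the averages of $\log\abs{X}_v$ and $\log\abs{Y}_v$ are $k_v(\mu_{z_1},\mu_{z_2})$ and $k_v(\mu_{w_1},\mu_{w_2})$. The average of $k_v(u(\xi),\mu_u)$ is $k_v(\mu_u,\mu_u)$. Setting $\nu_z = \mu_{z_1} - \mu_{z_2}$ and $\nu_w = \mu_{w_1} - \mu_{w_2}$, we get from \eqref{eqn:weight} that
\[\overline W = \frac12\sum_{v \in S}\bigl(k_v(\nu_z,\nu_z) + k_v(\nu_w,\nu_w)\bigr).\]
By Claim \ref{claim:energy}, no term is positive.

Let $v_0$ be the inclusion $K \subseteq \CC$, and let $B(\zeta_0,\rho_0)$ be the disc in the definition of separation. It contains at least two points of $\cP_1$, so $2\rho_0 \geq \epsilon_0$. If $\zeta \in B(\zeta_0,\rho_0)$ and $2\rho_0 \leq \rho \leq 3\rho_0$, then $B(\zeta,\rho)$ contains all of $\cP_1$ and none of $\cP_2$. So \eqref{eqn:discs} gives
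\[k_{v_0}(\nu_z,\nu_z) \leq -\rho_0^2\int_{2\rho_0}^{3\rho_0}\frac{d\rho}{\rho^3} = -\frac{5}{72},\]
and hence $\overline W \leq -1/30$.

Next, we bound individual weights. By \eqref{eqn:S}, we have $m, n \geq \abs{S}$ if $C_0$ is large enough. Every atom of $\mu_u$ has mass at most $1/\min\{m,n\}$. So for each $\alpha \in Z$, applying \eqref{eqn:tame} to the differences $\alpha - \beta$ gives
\[\sum_{v \in S}\abs{k_v(\alpha,\mu_u)} \leq O(h) + \frac{\abs{S}\Lambda}{\min\{m,n\}} = O(h).\]
By averaging, the same bound holds with $\mu_u$ in place of $\alpha$. Together with \eqref{eqn:tame} for the squared distance, this shows that $\abs{W(\xi)} = O(h)$ for every pair $\xi$.

Finally, if $C_0$ is large enough, then by Lemma \ref{lem:block} every block has average weight at least $-1/60$. So if a fraction $\eta$ of the pairs is uncovered, then
\[-\frac1{30} \geq \overline W \geq -\frac1{60} - O(\eta h).\]
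This means that $\eta = \Omega(1/h)$.
\end{proof}

\subsection{A lower bound} \label{subsec:lower}

\begin{lemma} \label{lem:lower}
There is a collection of disjoint blocks that covers all but
\[O\left(\frac{hmn}{T} + \min\{m,n\} + t \cdot 2^{O(h/\log T)} \cdot \abs{\Delta(\cP_1,\cP_2)}\right)\]
of the pairs.
\end{lemma}

To find blocks, we need to understand the curve of pairs at a given distance. Let $\Gamma_j \subseteq \CC^2$ be the zero set of $g_j$, and for $\delta \in \CC$ let
\[F_\delta = \{(p,q) \in \Gamma_1 \times \Gamma_2 \mid XY = \delta\}.\]
The next claim is the only place where we use that the curves are not parallel lines.

\begin{claim} \label{claim:irreducible}
For all but $O(1)$ values of $\delta$, the set $F_\delta$ is an irreducible complex curve on which each $u \in \cU$ is a function of degree $2E$.
\end{claim}

\begin{proof}
The conclusion is a constructible condition on $\delta$ and the coefficients of $g_1$ and $g_2$, and the finite fibers of a constructible family have bounded size. So it suffices to show that there are finitely many exceptions.

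Let $\widetilde\Gamma_j$ be the smooth projective model of $\Gamma_j$, and write $D = XY$. The functions $z_j$ and $w_j$ have degree $e_j$ on $\widetilde\Gamma_j$. By \eqref{eqn:poles}, they have the same poles with the same orders. We call all other points \emph{finite}. For finite $p \in \widetilde\Gamma_1$, the function $D(p,\cdot)$ has a pole at each point of $\widetilde\Gamma_2$ that is not finite, and its degree is $2e_2$. Hence the map $(z_1, D) : \Gamma_1 \times \Gamma_2 \to \CC^2$ has degree $2E$. So for all but finitely many $\delta$, a general fiber of $z_1$ on $F_\delta$ has $2E$ points. The other three coordinates are handled in the same way.

It remains to prove irreducibility. Let $G$ be the smooth projective curve whose function field is the algebraic closure of $\CC(D)$ in $\CC(\Gamma_1 \times \Gamma_2)$. Then $D = \Phi \circ \chi$, where $\chi : \widetilde\Gamma_1 \times \widetilde\Gamma_2 \dashrightarrow G$ and $\Phi : G \to \mathbb P^1$. If $\deg\Phi = 1$, then all but finitely many fibers of $D$ are irreducible by the first Bertini theorem, and we are done.

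Suppose that $\deg\Phi > 1$. Since $\CC$ is simply connected, $\Phi$ ramifies at some point $a \in G$ with $\delta = \Phi(a) \in \CC$. For general $p$, the map $\chi(p,\cdot)$ is nonconstant, so it takes the value $a$ at some point $q$. This $q$ is finite, since $D(p,q) = \delta$. Thus there is an irreducible curve $\Sigma \subseteq \widetilde\Gamma_1 \times \widetilde\Gamma_2$, mapping onto $\widetilde\Gamma_1$, at whose general point both $p$ and $q$ are finite, $D = \delta$, and the differential of $D$ on the surface vanishes. Differentiating in the first factor, we find that on $\Sigma$,
\[Y = -\lambda X, \qquad \text{where } \lambda = dw_1/dz_1\]
is a nonzero rational function on $\widetilde\Gamma_1$. If $\delta = 0$, then $X = Y = 0$ on $\Sigma$, which forces $\Gamma_1 = \Gamma_2$. So $\delta \neq 0$, and on $\Sigma$ we have
\[X^2 = -\delta/\lambda \qquad \text{and} \qquad Y^2 = -\delta\lambda.\]

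Suppose that $\lambda$ has a pole. This pole is a finite point, because $z_1$ and $w_1$ have poles of equal order. At a point of the normalization of $\Sigma$ above it, $X$ vanishes and $Y$ has a pole. Then $w_2$ has a pole while $z_2$ does not, contradicting \eqref{eqn:poles}. So $\lambda$ is constant. It follows that $\Gamma_1$ is a line and that $X$ and $Y$ are constant on $\Sigma$, so $\Gamma_2$ is a translate of $\Gamma_1$. This is the excluded case of parallel lines.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Each $p \in \cP_1$ fails to be integral at $O(h)$ primes. At each ordinary one, fewer than $n/T$ points of $\cP_2$ fail to be integral. So all but $O(hmn/T)$ pairs are clean. The exceptional values of $\delta$ in Claim \ref{claim:irreducible} account for $O(\min\{m,n\})$ pairs. We discard these pairs and those that are not clean.

Fix a remaining squared distance $\delta$. We first count its classes. By \ref{item:integral} and \ref{item:polar}, at an ordinary prime with $\abs{\delta}_v \geq 1$ the value $\abs{X}_v$ is determined by $\delta$. At an ordinary prime with $\abs{\delta}_v < 1$, we have $0 \leq \operatorname{ord}_v X \leq \operatorname{ord}_v\delta$, which leaves at most $2^{\operatorname{ord}_v\delta}$ possibilities. These primes have norm greater than $T$, so by \eqref{eqn:tame} the sum of $\operatorname{ord}_v\delta$ over them is $O(h/\log T)$. Hence there are at most $2^{O(h/\log T)}$ classes with squared distance $\delta$.

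It now suffices to show that any set of more than $8EM$ pairs from one such class contains a block, where $M = t + 2E$ as before. We can then remove blocks one at a time until $O(t)$ pairs remain in each class.

For each $u \in \cU$, the function field of $F_\delta$ has degree $2E$ over $\CC(u)$, and it is generated by the coordinates. The $\CC(u)$-span of the monomials of degree at most $j$ grows strictly with $j$ until it is the whole field. So there is a basis $\varphi_1, \ldots, \varphi_{2E}$ consisting of monomials of degree less than $2E$. The $r$ functions $u^a\varphi_b$ are then linearly independent over $\CC$ on $F_\delta$. Since $F_\delta$ is irreducible of degree at most $2E$, B\'ezout's theorem shows that a nontrivial linear combination of them has at most $2EM$ zeros on $F_\delta$.

Fix an order of the columns in each of the four matrices. We choose $\xi_1, \ldots, \xi_r$ in turn, so that after step $l$ the leading $l \times l$ minor of each matrix is nonzero. As a function of $\xi_l$, this minor is a linear combination of the first $l$ column functions. The last coefficient is the previous minor (or $1$ when $l = 1$), so the combination is nontrivial. Each step therefore forbids at most $8EM$ pairs, and we obtain a block.
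\end{proof}

\subsection{Final computations} \label{subsec:final}

\begin{proof}[Proof of Lemma \ref{lem:cleaned}]
Let $C_1$ be a large constant depending only on $e$, and set
\[T = C_1h^2\exp(\sqrt h) \qquad \text{and} \qquad t = \lceil C_0h^2T\rceil.\]
Then $t \leq \exp(O(\sqrt h))$ and $h/\log T \leq \sqrt h$. If $\min\{m,n\} < t$, we are done by \eqref{eqn:trivial}. Otherwise $\min\{m,n\} \leq mn/T$, and Lemmas \ref{lem:upper} and \ref{lem:lower} together give
\[\frac{mn}{h} = O\left(\frac{hmn}{T} + t \cdot 2^{O(\sqrt h)} \cdot \abs{\Delta(\cP_1,\cP_2)}\right),\]
with implicit constants that do not depend on $C_1$. Since $h/T \leq 1/(C_1h)$, we can choose $C_1$ so that the first term contributes at most $mn/(2h)$. We conclude that
\[\abs{\Delta(\cP_1,\cP_2)} = \Omega\left(\frac{mn}{ht \cdot 2^{O(\sqrt h)}}\right) \geq mn\exp\bigl(-O(\sqrt h)\bigr). \qedhere\]
\end{proof}

This completes the proofs of Theorems \ref{thm:curves} and \ref{thm:lines}.

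\section{The construction for strips} \label{sec:strip}

In this section, we prove Theorem \ref{thm:strip}. The source of the saving is due to Pohoata \cite{Poh26}: all values are forced to be squares modulo many split primes. What we add is that the points can be placed in a thin strip at a cost that this saving outweighs.

We use two results, both in the form stated in \cite[Section 3]{Poh26}. The first comes from the work of Hajir, Maire, and Ramakrishna \cite{HMR21}; see also \cite[Proposition 2.3]{ABG26}.

\begin{theorem} \label{thm:tower}
There are a constant $A \geq 1$, an infinite set $\Pi$ of odd primes, and totally real number fields $K$ of arbitrarily large degree $d$, such that $K$ has discriminant at most $A^d$ and every prime in $\Pi$ splits completely in $K$.
\end{theorem}

For such a field, let $\cB(R)$ be the set of algebraic integers in $K$ whose conjugates all lie in $[-R,R]$. The second result is a standard lattice point count (see also \cite[Lemma 3.3]{BSSZ26}).

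\begin{lemma} \label{lem:box}
For $R \geq 1$, we have $(R/\sqrt A)^d \leq \abs{\cB(R)} \leq (2R+1)^d$. For $Q \in \NN$, each residue class modulo $Q$ contains at most $(2R/Q + 1)^d$ elements of $\cB(R)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:strip}]
We may assume that $\ell_1$ is the $x$-axis and that $\ell_2$ has slope $s \neq 0$. Let $Q$ be a product of enough distinct primes from $\Pi$ that
\[\rho = \prod_{p \mid Q}\frac{p+1}{2p} \leq \frac{1}{120A^2}.\]
Let $R \geq 4A$ be a multiple of $Q$ so large that $Q/R \leq (3R)^{-1+\varepsilon}$, and put $N = R^2/Q$. These constants depend only on $\varepsilon$. Take a field $K \subseteq \RR$ from Theorem \ref{thm:tower} with $d$ large, and define
\[\cY = \bigl\{\sqrt{2R^2 + Q\eta} \mid \eta \in \cB(N)\bigr\} \subseteq [R, 2R].\]
A nonzero algebraic integer has norm at least $1$ in absolute value. So distinct elements of $\cB(R)$ differ by at least $(2R)^{1-d}$, and distinct elements of $\cY$ differ by at least
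\[\sigma = \frac{Q(2N)^{1-d}}{4R} = \frac R2(2N)^{-d}.\]

For $(x,y) \in \cB(R) \times \cY$, the numbers $y - sx$ lie in an interval of length $(2\abs{s}+1)R$. Cover it by at most $(4\abs{s}+3)(2N)^d$ half-open intervals of length $\sigma$. Let $\cP_2$ be the set of points $(x,y)$ belonging to the most popular interval, and let $n = \abs{\cP_2}$. By the choice of $\sigma$, these points have distinct $x$-coordinates. So Lemma \ref{lem:box} gives
\begin{equation}
\frac{1}{4\abs{s}+3}\left(\frac{R}{2A}\right)^d \leq n \leq (3R)^d. \label{eqn:n}
\end{equation}
In particular, $n \to \infty$ and $d = O(\log n)$ as $d \to \infty$. Let $\cP_1$ be the projection of $\cP_2$ to the $x$-axis.

Each squared distance between $\cP_1$ and $\cP_2$ has the form
\[(x - x')^2 + 2R^2 + Q\eta, \qquad \text{where } x, x' \in \cB(R) \text{ and } \eta \in \cB(N).\]
It lies in $\cB(7R^2)$, so its height is at most $7R^2$. It is also a square modulo $Q$. Since the primes dividing $Q$ split completely, the Chinese remainder theorem shows that there are $(\rho Q)^d$ squares modulo $Q$. By Lemma \ref{lem:box} and \eqref{eqn:n},
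\[\abs{\Delta(\cP_1,\cP_2)} \leq (\rho Q)^d\left(\frac{14R^2}{Q} + 1\right)^d \leq (15\rho R^2)^d \leq (4\abs{s}+3)^2 \cdot 2^{-d}n^2.\]
For large $d$, this is at most $n^{2-c}$ with $c = 1/(2\log(3R))$.

Finally, dilate the configuration by the factor $(2R)^{d-1}$. Both sets become $1$-spaced. The distance from each point of $\cP_2$ to a fixed line of slope $s$ is then at most
\[\sigma(2R)^{d-1} = \frac14\left(\frac QR\right)^d \leq n^{-1+\varepsilon}.\]
A horizontal translation takes this line to $\ell_2$ and preserves $\ell_1$.
\end{proof}

\end{document}
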